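# Test functions and the Schoenberg correspondence for semi-regular locally compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every semi-regular locally compact quantum group has a canonical dense \*-algebra of test functions on which the generating functionals of all convolution semigroups are defined. Restriction to this algebra identifies convolution semigroups with conditionally positive functionals. No symmetry assumption is needed. For semi-regular quantum groups this solves the common domain problem of Skalski and Viselter and answers their question on strict containment of invariant Dirichlet forms. For second countable coamenable quantum groups, we also show that the $L^2$-generators have a nonzero common domain only if the quantum group is semi-regular.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group, and let $A=C_0^u(\mathbb G)$ have counit $\epsilon$. A *convolution semigroup* is a weak\*-continuous family $(\mu_t)_{t\ge0}$ of contractive positive functionals on $A$ with $\mu_0=\epsilon$ and $\mu_s*\mu_t=\mu_{s+t}$. It is $e^{-ct}$ times a semigroup of states, for some $c\geq0$. Its *generating functional* is
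$$\gamma(a)=\lim_{t\downarrow0}t^{-1}(\mu_t(a)-\epsilon(a)),$$
defined where the limit exists. It induces a Feller semigroup $(\mu_t\otimes\mathrm{id})\Delta$ on $A$, and a contraction semigroup on $L^2(\mathbb G)$ whose generator we call the *$L^2$-generator*.

As in [SV2], a functional on a unital subspace of $A+\mathbb C1$ is *conditionally positive* if it is nonnegative on positive elements annihilated by $\epsilon$.

### Previous results

Convolution semigroups are classified by functionals on a fixed algebra in three standard cases:

- locally compact groups, by Hunt's theorem and the solution of Hilbert's fifth problem [Hu, He];
- duals of locally compact groups, by Schoenberg's theorem;
- compact quantum groups, by Schürmann's reconstruction theorem [Sc].

For general $\mathbb G$, Lindsay and Skalski [LS] showed that each generating functional is densely defined and determines its semigroup. They also treated the norm-continuous case, which covers discrete quantum groups.

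Skalski and Viselter identified *symmetric* semigroups with invariant completely Dirichlet forms [SV1]. They showed that each symmetric generating functional has in its domain a dense \*-algebra, which depends on the functional [SV2, Theorem 2.8]. They also proved a reconstruction theorem for symmetric functionals under four additional hypotheses [SV2, Theorems 4.4 and 4.5].

They left open "the key task of finding a common dense domain for all generating functionals". They also asked whether one invariant completely Dirichlet form, or one generating functional, can strictly contain another [SV2, Remark 4.9]. Later papers [SV3, V] construct further semigroups. I know of no later progress on these two questions.

### New results

Write $[\,\cdot\,]$ for closed linear span. The quantum group $\mathbb G$ is *regular* if the C\*-algebra $[C_0(\mathbb G)C_0(\hat{\mathbb G})]$ equals the compact operators on $L^2(\mathbb G)$. It is *semi-regular* if this algebra contains the compact operators [B, BSV].

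Groups, their duals, Kac algebras, and compact and discrete quantum groups are regular. The semi-regular class also contains $E_\mu(2)$ [B] and all bicrossed products of Lie groups [BSV].

**Theorem A.** *Let $\mathbb G$ be semi-regular. There are a canonical dense \*-subalgebra $\mathcal D\subset A$ and a canonical dense subspace $\mathcal H_\infty\subset L^2(\mathbb G)$ with the following properties.*

1. *For every convolution semigroup, $\mathcal D$ lies in the domains of the generating functional and of the Feller generator, and $\mathcal H_\infty$ lies in the domain of the $L^2$-generator.*
2. *A convolution semigroup is determined by $\gamma|_{\mathcal D}$.*
3. *Every hermitian conditionally positive functional on $\mathcal D+\mathbb C1$ that vanishes at $1$ agrees on $\mathcal D$ with a generating functional.*
4. *If $\mathbb G$ is regular, then $\mathcal H_\infty$ is a core for every $L^2$-generator.*

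The functionals in (3) therefore correspond bijectively to convolution semigroups when $\mathbb G$ is noncompact, and to convolution semigroups of states when $\mathbb G$ is compact. In particular, the sum of any two generating functionals on $\mathcal D$ generates a unique convolution semigroup.

**Corollary B.** *On a semi-regular quantum group, no generating functional strictly extends another, and no invariant completely Dirichlet form strictly extends another.*

**Theorem C.** *Let $\mathbb G$ be second countable and coamenable. The domains of all $L^2$-generators have nonzero intersection if and only if $\mathbb G$ is semi-regular.*

The non-semi-regular adelic quantum group of [BSV] is a bicrossed product of two second countable abelian groups, so it is coamenable. Hence Theorem A(1), as stated, fails for it. I do not decide whether the generating functionals alone have a common dense domain in the non-semi-regular case.

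### Method

We use Schauder's theorem to produce a total set of vectors that satisfy nonlinear translation-equivariant equations. Differentiating such an equation along a generator $X$ bounds $\|X\xi\|$ by finitely many matrix coefficients of $X$, uniformly in $X$. This estimate replaces the structure theory of locally compact groups, and plays the role of Gleason's lemma [G].

The use of Schauder's theorem with a partition of unity follows Lomonosov [Lo]. The uniqueness proof is modelled on Friedrichs mollifiers. The identities in §2.2 are those of Schürmann's triples [Sc].

## 2. Preliminaries

### 2.1. Standard facts

Inner products are linear in the second variable. The von Neumann algebras $M=L^\infty(\mathbb G)$ and $\hat M$ act on $H=L^2(\mathbb G)$, and $A$ acts on $H$ through $C_0(\mathbb G)$.

The left Haar weight $\varphi$ has GNS map $\Lambda:\mathfrak N_\varphi\to H$, modular group $\sigma$, and Tomita operator $S=J\nabla^{1/2}$. The scaling group is $\tau$ and the unitary antipode is $R$. Put
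$$H_{\mathbb R}=\{\xi\in\operatorname{Dom}S:S\xi=\xi\}.$$
This is a closed, $\nabla^{it}$-invariant real subspace whose complex span is $\operatorname{Dom}S$.

Let $U\in M(A\otimes C_0(\hat{\mathbb G}))$ be the *adjoint* of the half-universal left regular representation. Thus $(\Delta\otimes\mathrm{id})U=U_{23}U_{13}$, and $\Delta(a)=U(1\otimes a)U^*$ when the second leg acts on $H$. Set
$$\lambda(\nu)=(\nu\otimes\mathrm{id})U\in\hat M,\qquad a_{\zeta,\xi}=(\mathrm{id}\otimes\langle\zeta,\cdot\,\xi\rangle)U\in A.$$
The $L^2$-generator $L$ is defined by $e^{tL}=\lambda(\mu_t)$. We use the following facts [KV1, KV2, K, SV1].

**(F1)** The $a_{\zeta,\xi}$ are total in $A$. The map $\lambda$ is an injective unital anti-homomorphism on $A^*$, and
$$(\nu\otimes\mathrm{id})\Delta(a_{\zeta,\xi})=a_{\zeta,\lambda(\nu)\xi},\qquad(\mathrm{id}\otimes\nu)\Delta(a_{\zeta,\xi})=a_{\lambda(\nu)^*\zeta,\xi}.$$

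**(F2)** For $x\in\mathfrak N_\varphi$ we have $\lambda(\nu)\Lambda(x)=\Lambda\big((\nu\otimes\mathrm{id})(U(1\otimes x)U^*)\big)$. Hence $\lambda(\nu)S\subset S\lambda(\nu)$ for hermitian $\nu$. Pairing with such $\nu$ gives
$$a_{\zeta,\xi}^*=a_{S^*\zeta,S\xi}\qquad(\zeta\in\operatorname{Dom}S^*,\ \xi\in\operatorname{Dom}S).$$

**(F3)** The operators $J$ and $\nabla^{it}$ normalise $\hat M$, and
$$\nabla^{it}\lambda(\nu)\nabla^{-it}=\lambda(\nu\circ\tau_{-t}),\qquad J\lambda(\nu)^*J=\lambda(\nu\circ R).$$
There are unitaries $u_t$ with $\sigma_t(a_{\zeta,\xi})=a_{u_t\zeta,\nabla^{it}\xi}$.

**(F4)** Let $\mathcal R$ be the space of those $\zeta$ for which there is $y_\zeta\in\hat M'$ with
$$a_{\zeta,\xi}\in\mathfrak N_\varphi,\qquad\Lambda(a_{\zeta,\xi})=y_\zeta\xi\qquad(\xi\in H).$$
By the definition of the dual weight, $\zeta=\hat J\hat\Lambda(b)$ lies in $\mathcal R$ for $b\in\mathfrak N_{\hat\varphi}$, with $y_\zeta=\hat Jb^*\hat J$. So $\mathcal R$ is dense, and the $y_\zeta$ are strongly dense in $\hat M'$. By (F3), $u_t\mathcal R=\mathcal R$.

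Conjugating by $\hat J$ shows that semi-regularity implies
$$\mathcal K(H)\subset[A\hat M'].\tag{1}$$

We also need two elementary observations. The vector $a_{\zeta,v}^*\eta$ is the contraction of $U^*(\eta\otimes\zeta)$ with $v$. Therefore
$$v\mapsto a_{\zeta,v}^*\eta\ \text{ is conjugate-linear, with Hilbert–Schmidt norm }\|\zeta\|\|\eta\|.\tag{2}$$

Next, fix a unit vector $\xi$. For a finite-rank projection $P$ whose range has orthonormal basis $(\zeta_j)$, put
$$h_P=\sum_ja_{\zeta_j,\xi}^*a_{\zeta_j,\xi}=(\mathrm{id}\otimes\langle\xi,\cdot\,\xi\rangle)(U^*(1\otimes P)U).\tag{3}$$
As the range of $P$ increases through any given dense subspace, $h_P$ increases strictly to $1$.

### 2.2. Poisson generators

A *Poisson generator* is a functional
$$\psi=\langle\Omega,\pi(\cdot)\Omega\rangle-\|\Omega\|^2\epsilon,$$
where $\pi$ is a nondegenerate representation of $A$ on a Hilbert space $K$ and $\Omega\in K$. These functionals form a convex cone, and each $\exp_*(t\psi)$ is a state. We suppress $\pi$ and define
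$$\iota v=\Omega\otimes v,\qquad\partial=(U-1)\iota,\qquad X=\lambda(\psi)=\iota^*\partial,$$
$$T_\xi w=\iota^*(U-1)(w\otimes\xi)\qquad(w\in K),$$
$$\mathcal L(a)=(\psi\otimes\mathrm{id})\Delta(a),\qquad\delta(a)=\Delta(a)\iota-\iota a.$$
Both $X$ and $\partial$ commute with $\hat M'$, and
$$\|\partial v\|^2=-2\operatorname{Re}\langle v,Xv\rangle.\tag{4}$$

**Lemma 1.** *For $a\in A$ we have $[X,a]=\mathcal L(a)+\delta(a^*)^*\partial$. Moreover,*
$$\mathcal L(a_{\zeta,\xi})=a_{\zeta,X\xi},\qquad\|\delta(a_{\zeta,\xi})\|\le\|\zeta\|\|\partial\xi\|,\qquad\|\delta(a_{\zeta,\xi}^*)\|\le\|\zeta\|\|T_\xi\|.$$
*The elements (3) satisfy $\|\mathcal L(h_P)\|_A\le4\|X\xi\|$ and $\|\delta(h_P)\|\le\|\partial\xi\|+\|T_\xi\|$.*

*Proof.* We have $\partial a=\Delta(a)\partial+\delta(a)$. Applying $\iota^*$ gives the commutator formula. The formula for $\mathcal L(a_{\zeta,\xi})$ is (F1).

Put $z\eta=U(\eta\otimes\xi)$ and $\tilde z(w\otimes\eta)=U_{23}U_{13}(w\otimes\eta\otimes\xi)$. Then
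$$(\tilde z\iota-\iota z)\eta=U_{23}\big((\partial\xi)_{13}\,\eta_2\big),\qquad(\iota^*\tilde z-z\iota^*)(w\otimes\eta)=U(\eta\otimes T_\xi w).$$
These operators have norms $\|\partial\xi\|$ and $\|T_\xi\|$. Contracting the last leg with $\zeta$ gives the two bounds for coefficients. The identities $h_P=z^*(1\otimes P)z$ and $\Delta(h_P)=\tilde z^*(1\otimes1\otimes P)\tilde z$ give the bound on $\delta(h_P)$.

Finally, expanding $U\iota\xi=\iota\xi+\partial\xi$ gives $\mathcal L(h_P)=(\mathrm{id}\otimes\rho)(U^*(1\otimes P)U)$, where
$$\rho(x)=\langle X\xi,x\xi\rangle+\langle\xi,xX\xi\rangle+\langle\partial\xi,(1\otimes x)\partial\xi\rangle.$$
By (4), $\|\rho\|\le4\|X\xi\|$. ∎

Put $X_t=\nabla^{it}X\nabla^{-it}$. By (F3), this operator also comes from a Poisson generator. For $\xi,\xi'\in\operatorname{Dom}S$, set
$$\beta(\xi',\xi)=\langle\nabla^{1/2}\xi',X\xi\rangle.$$

**Lemma 2.** *For all real $t$,*
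$$|\langle\nabla^{1/2}\xi',X_t\xi\rangle|\le|\beta(\xi',\xi)|+2e^{2\pi|t|}\,|\beta(\xi',\xi')\beta(\xi,\xi)|^{1/2}.$$

*Proof.* Write $X=\lambda(\nu)-\|\nu\|$ with $\nu\ge0$. By (F2) and the three lines theorem, $\nabla^z\lambda(\nu)\nabla^{-z}$ extends to a holomorphic function of norm at most $\|\nu\|$ on $0<\operatorname{Re}z<1/2$. So $X(z)=\nabla^zX\nabla^{-z}$ is dissipative on this strip.

Let $f$ be holomorphic on the strip with $\operatorname{Re}f\ge0$. Schwarz's lemma, transported by $z\mapsto e^{2\pi iz}$, gives
$$|f(\tfrac14+it)-f(\tfrac14)|\le(e^{2\pi|t|}-1)\operatorname{Re}f(\tfrac14).$$
Apply this to $f(z)=-\langle v,X(z)v\rangle$ and polarise. With $B(v)=-\operatorname{Re}\langle v,X(\frac14)v\rangle$, we obtain
$$|\langle v',(X(\tfrac14+it)-X(\tfrac14))v\rangle|\le2e^{2\pi|t|}B(v')^{1/2}B(v)^{1/2}.$$
Now take $v=\nabla^{1/4}\xi$ and $v'=\nabla^{1/4}\xi'$. ∎

## 3. A nonlinear fixed point

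In Sections 3–7, $\mathbb G$ is semi-regular. For $\zeta,\zeta'\in\mathcal R$, define the bounded sesquilinear product
$$q_{\zeta,\zeta'}(v,v')=a_{\zeta,v}^*\,y_{\zeta'}v'=\Lambda(a_{\zeta,v}^*a_{\zeta',v'}).$$
It satisfies $Sq_{\zeta,\zeta'}(v,v')=q_{\zeta',\zeta}(v',v)$.

### 3.1. Coideals

In this paper a *coideal* is a von Neumann subalgebra $N\subset M$ with
$$\Delta(N)\subset N\bar\otimes M,\qquad\sigma_t(N)=N\ \text{ for all }t,\qquad N\cap\mathfrak N_\varphi\ne0.$$
Let $e_N$ be the projection onto $H_N=\overline{\Lambda(N\cap\mathfrak N_\varphi)}$.

**Lemma 3.** *Let $N$ be a coideal.*

1. *We have $a_{\zeta,v}\in N$ for $v\in H_N$. The projection $e_N$ commutes with $N$, $\hat M'$, $J$ and $\nabla^{it}$. Also $e_Na_{\zeta,v}^*\eta=a_{\zeta,e_Nv}^*\eta$ for $\eta\in H_N$ and $v\in H$.*
2. *The algebras $N$ and $\hat M'$ together act irreducibly on $H_N$.*
3. *Finite sums of vectors $q_{\zeta,\zeta'}(v,v')+q_{\zeta',\zeta}(v',v)$, with $v,v'\in H_N$, are dense in $H_N\cap H_{\mathbb R}$.*

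*Proof.* (1) If $\omega\in M_*$ annihilates $N$, then $\lambda(\omega)H_N=0$ by (F2). Hence $a_{\zeta,v}\in N$ for $v\in H_N$. By (F4), $H_N$ is invariant under $\hat M'$.

Apply (3) with $\xi\in H_N$ and $\zeta_j\in\mathcal R$ to see that $\varphi|_N$ is semifinite. By Takesaki's theorem [T], $e_N$ commutes with $J$ and $\nabla^{it}$, and these restrict to the modular objects of $\varphi|_N$. There is also a conditional expectation $E:M\to N$ with $\Lambda\circ E=e_N\Lambda$ and $e_Nxe_N=E(x)e_N$. By (F4) and continuity, $E(a_{\zeta,v})=a_{\zeta,e_Nv}$. This proves the last formula.

(2) Suppose $x\in B(H_N)$ commutes with both algebras. Then $JxJ$ is the restriction of some $n\in N$, and it commutes with $\hat M'$. By (F4), $na_{\zeta,v}=a_{\zeta,nv}$ for $v\in H_N$. Hence
$$(n\otimes1)U(\eta\otimes v)=U(\eta\otimes nv)=\Delta(n)U(\eta\otimes v).$$
Take $v=\Lambda(b)$ with $b\in N\cap\mathfrak N_\varphi$, and $\eta=\Lambda(c)$. This gives $(n\otimes1-\Delta(n))\Delta(b)(c\otimes1)=0$. Letting $b,c\to1$ yields $\Delta(n)=n\otimes1$, so $n$ is scalar.

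(3) The span of the vectors $q_{\zeta,\zeta'}(v,v')$ is dense in $H_N$, by (3) and (F4). It lies in $\operatorname{Dom}S$ and is $\nabla^{it}$-invariant by (F3). It is therefore a core for $S|_{H_N}$. Apply $1+S$. ∎

### 3.2. Admissible maps

Fix a unit vector $\xi_1^0\in H_{\mathbb R}$, and let $Q_0$ be the projection onto $\mathbb C\xi_1^0$. By (1), we can choose a tuple $\boldsymbol\xi^0=(\xi_1^0,\dots,\xi_n^0)\in H_{\mathbb R}^n$, vectors $\zeta_j=S^*\zeta_j$, and $y_j\in\hat M'$ so that
$$k(\boldsymbol\xi)=\sum_j\big(a_{\zeta_j,\xi_j}y_j+y_j^*a_{\zeta_j,\xi_j}\big)$$
satisfies $\|k(\boldsymbol\xi^0)-Q_0\|<1/8$. For $\boldsymbol\xi\in H_{\mathbb R}^n$, the coefficients $a_{\zeta_j,\xi_j}$ are selfadjoint by (F2).

Choose $r\in(0,1/4)$, as small as desired, such that $\|k(\boldsymbol\xi)-Q_0\|<1/8$ on the weakly compact convex set
$$\mathcal B=\{\boldsymbol\xi\in H_{\mathbb R}^n:\|\boldsymbol\xi-\boldsymbol\xi^0\|\le r\}.$$
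For $\boldsymbol\xi\in\mathcal B$, the operator $k(\boldsymbol\xi)$ has one simple eigenvalue in $(7/8,9/8)$. The rest of its spectrum lies in $(-1/8,1/8)$. Let $Q(\boldsymbol\xi)$ be the corresponding rank-one eigenprojection, and put
$$\eta(\boldsymbol\xi)=Q(\boldsymbol\xi)\xi_1.$$
Since $\|Q(\boldsymbol\xi)-Q_0\|<1/4$, we have $\|\eta(\boldsymbol\xi)\|\ge1/2$.

By (2), $k$ is continuous from the weak topology of $\mathcal B$ to the strong operator topology. The same holds for $Q$, by functional calculus. The strong and norm topologies agree on rank-one projections. Therefore *$\eta$ is weak-to-norm continuous.*

A *word* $w(\boldsymbol\xi)$ is a fixed noncommutative polynomial in elements of $\hat M'$ and in operators $a^*_{\zeta,\nabla^{it}\xi_j}$ with $\zeta\in\operatorname{Dom}S^*$. A map $\Phi:\mathcal B\to H_{\mathbb R}^n$ is *admissible* if each coordinate is a finite sum of terms
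$$q_{\zeta,\zeta'}(v,v')+q_{\zeta',\zeta}(v',v),\qquad v=w(\boldsymbol\xi)\eta(\boldsymbol\xi),\quad v'=w'(\boldsymbol\xi)\eta(\boldsymbol\xi).$$
Admissible maps form a real vector space. By (2), they are weak-to-norm continuous.

Let $N(\boldsymbol\xi)$ be the von Neumann algebra generated by all $a_{\zeta,\nabla^{it}\xi_j}$. By (F1), (F3) and (F4), it is a coideal and $H_{N(\boldsymbol\xi)}$ contains each $\xi_j$. By Lemma 3(1), it is the smallest such coideal, and $\eta(\boldsymbol\xi)\in H_{N(\boldsymbol\xi)}$.

The values of words at $\boldsymbol\xi$ form a \*-algebra generating $N(\boldsymbol\xi)\vee\hat M'$. Parts (2) and (3) of Lemma 3 therefore give
$$\overline{\{\Phi(\boldsymbol\xi):\Phi\text{ admissible}\}}=(H_{N(\boldsymbol\xi)}\cap H_{\mathbb R})^n.\tag{5}$$

### 3.3. Existence of a fixed point

Put $d(N)=\|\boldsymbol\xi^0-e_N\boldsymbol\xi^0\|$. Note that $e_N\boldsymbol\xi^0\in H_{\mathbb R}^n$.

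**Lemma 4.** *There are a coideal $N$ and a number $\rho\in(d(N),r]$ such that no coideal $N'\subset N$ has $d(N')=\rho$.*

*Proof.* Suppose not. Then for each $m$ there is a chain of coideals $M=N_0\supset\dots\supset N_m$ with $d(N_l)^2=lr^2/m$. The projections $p_l=e_{N_{l-1}}-e_{N_l}$ are mutually orthogonal, and $\|p_l\xi_j^0\|\le r/\sqrt m$.

Write $e_m=e_{N_m}$ and $\eta_m=\eta(e_m\boldsymbol\xi^0)\in e_mH$. The set $\eta(\mathcal B)$ is norm compact, so along a subsequence $\eta_m\to\eta_\infty\ne0$.

Fix $y\in\hat M'$ and $\zeta\in H$. By Lemma 3(1), the map $\Gamma_mv=y\,a_{\zeta,v}^*\eta_m$ commutes with every $p_l$. Its Hilbert–Schmidt norm is bounded in $m$, by (2). Thus
$$|\langle(1-e_m)\xi_j^0,\Gamma_mv\rangle|\le\sum_l\|p_l\xi_j^0\|\,\|\Gamma_mp_l\|\,\|p_lv\|\le\frac r{\sqrt m}\|\Gamma_m\|_{\mathrm{HS}}\|v\|\longrightarrow0.$$
The vectors $y\,a_{\zeta,v}^*\eta_\infty$ are total, by (1). So $(1-e_m)\boldsymbol\xi^0\to0$ weakly along the subsequence. This contradicts $\langle\boldsymbol\xi^0,(1-e_m)\boldsymbol\xi^0\rangle=r^2$. ∎

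**Proposition 5.** *Some $\boldsymbol\xi\in\mathcal B$ satisfies $\boldsymbol\xi=\Phi(\boldsymbol\xi)$ for an admissible map $\Phi$.*

*Proof.* Take $N$ and $\rho$ from Lemma 4. The set
$$\mathcal C=\{\boldsymbol\xi\in(H_N\cap H_{\mathbb R})^n:\|\boldsymbol\xi-\boldsymbol\xi^0\|\le\rho\}$$
is nonempty, convex and weakly compact.

For $\boldsymbol\xi\in\mathcal C$ we have $N(\boldsymbol\xi)\subset N$ and $d(N(\boldsymbol\xi))\le\rho$. Hence $d(N(\boldsymbol\xi))<\rho$. By (5) and continuity, some admissible map sends a weak neighbourhood of $\boldsymbol\xi$ in $\mathcal C$ into $\mathcal C$.

Choose a finite subcover, the corresponding maps $\Phi_l$, and a subordinate partition of unity $(\chi_l)$. The map $\sum_l\chi_l\Phi_l:\mathcal C\to\mathcal C$ is weakly continuous. By the Schauder–Tychonoff theorem it has a fixed point $\boldsymbol\xi$. Take $\Phi=\sum_l\chi_l(\boldsymbol\xi)\Phi_l$. ∎

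## 4. The elliptic estimate

For a finite set $F\subset H_{\mathbb R}$ and a Poisson generator $\psi$, put
$$p_F(\psi)=\max_{\xi\in F}\ \sup_{t\in\mathbb R}e^{-2\pi|t|}\|X_t\xi\|.$$
Call $F$ *elliptic* if every dense subspace $\Theta\subset H$ contains a finite set $\Sigma$ such that, for all Poisson generators,
$$p_F(\psi)\le\max_{\theta\in\Sigma,\ \xi\in F}\ \sup_te^{-2\pi|t|}|\langle\theta,X_t\xi\rangle|.\tag{6}$$
Finite unions of elliptic sets are elliptic. Let $\mathcal E$ be the complex span of all elliptic sets.

**Theorem 6.** *The space $\mathcal E$ is dense in $H$.*

*Proof.* The unit vector $\xi_1^0\in H_{\mathbb R}$ was arbitrary, and $r$ was arbitrarily small. So it suffices to show that the coordinates of the fixed point in Proposition 5 form an elliptic set $F$.

Suppose (6) fails for every finite subset $\Sigma$ of some $\Theta$. Choose counterexamples normalised by $p_F=1$, and index them by $\Sigma$. For each, choose $t$ so that $Y=e^{-2\pi|t|}X_t$ satisfies
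$$\max_j\|Y\xi_j\|\ge\tfrac12.\tag{7}$$
Each $Y$ comes from a Poisson generator, and $\partial$ will refer to that generator. All limits below are along this net.

We have $X_t\nabla^{is}=\nabla^{is}X_{t-s}$, and $\Theta$ is dense and closed under scalar multiplication. Consequently, for each vector $\xi=\nabla^{is}\xi_j$, the net $Y\xi$ is bounded and tends weakly to zero. By (4), $\partial\xi\to0$.

Let $\xi$ be any vector for which $Y\xi$ is bounded and weakly null. Lemma 1 and (2) give, for fixed $\zeta$ and $v$,
$$\|[Y,a_{\zeta,\xi}^*]v\|\le\|a_{\zeta,Y\xi}^*v\|+\|\zeta\|\|\partial\xi\|\|\partial v\|=o(1)(1+\|\partial v\|).\tag{8}$$

We claim that $Y\eta\to0$, where $\eta=\eta(\boldsymbol\xi)$. Write $k=k(\boldsymbol\xi)$, $Q=Q(\boldsymbol\xi)$ and $k\eta=\ell\eta$. Since $\ell-k$ is invertible on $(1-Q)H$, we can write $\xi_1=\eta+(\ell-k)v$ with $Qv=0$. Then
$$(\ell-k)Y\eta=[Y,k]\eta,\qquad Y\xi_1=Y\eta+(\ell-k)Yv-[Y,k]v.\tag{9}$$
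Put
$$m=\|Y\eta\|+\|(1-Q)Yv\|,\qquad\varepsilon=\|[Y,k]\eta\|+\|[Y,k]v\|.$$
By (4) and $Qv=0$, we have $\|\partial\eta\|^2+\|\partial v\|^2=O(m)$. So (8) gives $\varepsilon=o(1)(1+m^{1/2})$.

The first equation in (9) gives $(1-Q)Y\eta=O(\varepsilon)$. Since $QY\xi_1\to0$, the second gives
$$QY\eta=o(1)+O(\varepsilon),\qquad(1-Q)Yv=O(1+\varepsilon).$$
Hence $m=O(1+\varepsilon)$. It follows that $m$ is eventually bounded, that $\varepsilon\to0$, and that $Y\eta\to0$.

By (4) and (8), the space $\{v:Yv\to0\}$ is invariant under all words and closed under the products $q_{\zeta,\zeta'}$. It contains $\eta$, so it contains the coordinates of $\Phi(\boldsymbol\xi)=\boldsymbol\xi$. This contradicts (7). ∎

**Corollary 7.** *Let $F$ be elliptic.*

1. *For a convolution semigroup $(\mu_t)$, put $\psi_s=(\mu_s-\|\mu_s\|\epsilon)/s$. Then $\sup_{0<s\le1}p_F(\psi_s)<\infty$.*
2. *There are finitely many $b_l=a_{\zeta_l,\xi_l}$, with $\zeta_l\in\operatorname{Dom}S^*$ and $\xi_l\in\mathcal E$, such that $p_F(\psi)\le\sum_l|\psi(b_l)|$ for every Poisson generator.*

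*Proof.* Suppose $\Theta\subset\operatorname{Dom}S^*=\nabla^{1/2}\operatorname{Dom}S$. Then (6) and Lemma 2 give
$$p_F(\psi)\le\max_{\xi'\in\nabla^{-1/2}\Sigma,\ \xi\in F}\Big(|\beta(\xi',\xi)|+2|\beta(\xi',\xi')\beta(\xi,\xi)|^{1/2}\Big).\tag{10}$$
Taking $\Theta=\nabla^{1/2}\mathcal E=J\mathcal E$ proves (2).

For (1), take $\Theta=\operatorname{Dom}L^*\cap\operatorname{Dom}S^*$. This space is dense, because by (F2) it contains $s^{-1}\int_0^se^{tL^*}\theta\,dt$ for every $\theta\in\operatorname{Dom}S^*$.

For $\theta\in\Theta$, the vectors $\lambda(\psi_s)^*\theta$ are bounded in $s$. So $\beta(\xi',\xi)$ and $\beta(\xi',\xi')$ in (10) are bounded. Also $|\beta(\xi,\xi)|\le\|\xi\|p_F(\psi_s)$. Thus
$$p_F(\psi_s)\le C+Cp_F(\psi_s)^{1/2},$$
with $C$ independent of $s$. Each $p_F(\psi_s)$ is finite, so (1) follows. ∎

## 5. The test algebra

Call a quantity depending on $(\pi,\Omega)$ *controlled* if it is at most $Cp_F(\psi)$ for a fixed constant $C$ and a fixed elliptic set $F$.

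Let $V=U_{01}\cdots U_{0m}$ be a tensor power of $U$, acting on $H^{\otimes m}$. Define $X^V$, $\partial^V$, $T_\xi^V$ and $a^V_{\zeta,\xi}$ by replacing $U$ with $V$. A vector $\xi\in H^{\otimes m}$ is *smooth* if $\|X^V\xi\|$ is controlled. In that case $\|\partial^V\xi\|^2$ is also controlled, by (4).

**Definition.** Let $\mathcal H_\infty$ be the space of smooth vectors in $H$. Let $\mathcal D$ be the algebra generated by
$$\{a_{\zeta,\xi}:\ \zeta\in\operatorname{Dom}S^*,\ \ \xi\in\mathcal H_\infty\cap\operatorname{Dom}S,\ \ S\xi\in\mathcal H_\infty\}.$$

These definitions involve no choices. Since $S\mathcal E=\mathcal E\subset\mathcal H_\infty$, both spaces are dense. By (F2), $\mathcal D$ is a \*-algebra.

**Lemma 8.** *If $\xi$ is smooth, then $\|T_\xi^V\|^2$ is controlled. Tensor products of smooth vectors are smooth.*

*Proof.* Suppose $\|X^V\xi\|\le Cp_F(\psi)$, and take $b_l$ from Corollary 7(2). Let $\psi^w$ be the Poisson generator obtained by replacing $\Omega$ with $\Omega+w$. With $c(b)=(\pi(b)-\epsilon(b))\Omega$, we have
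$$|\psi^w(b)|\le|\psi(b)|+\|w\|(\|c(b)\|+\|c(b^*)\|)+2\|b\|\|w\|^2.$$
Both $b_l$ and $b_l^*$ have the form $a_{\zeta,v}$ with $v\in\mathcal E$, and $\|c(a_{\zeta,v})\|\le\|\zeta\|\|\partial v\|$. Hence there is an elliptic $F'\supset F$ with
$$p_F(\psi^w)\le C(p_{F'}(\psi)+\|w\|^2).$$

Expanding in $w$ shows that $(\psi^w\otimes\mathrm{id})(V)\xi$ differs from $X^V\xi+T^V_\xi w$ by at most $\|w\|\|\partial^V\xi\|+2\|w\|^2\|\xi\|$. Therefore
$$\|T_\xi^Vw\|\le C(p_{F'}(\psi)+\|w\|^2)\qquad(w\in K).$$
Optimising over the length of $w$ gives $\|T_\xi^V\|\le2Cp_{F'}(\psi)^{1/2}$.

The second assertion follows from the identity
$$X^{V\otimes V'}(\xi\otimes\xi')=X^V\xi\otimes\xi'+\xi\otimes X^{V'}\xi'+(T_\xi^V\otimes1)\partial^{V'}\xi'.\qquad∎$$

**Proof of Theorem A(1).** Let $\xi$ be smooth for $V$. The operators $Z_t=(\mu_t\otimes\mathrm{id})V$ form a strongly continuous contraction semigroup. By Corollary 7(1), $\|Z_s\xi-\xi\|=O(s)$. Hilbert spaces are reflexive, so $\xi$ lies in the domain of the generator of $(Z_t)$. For $V=U$, this is the assertion about $\mathcal H_\infty$.

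In general, it follows that
$$(\mu_t\otimes\mathrm{id})\Delta(a^V_{\zeta,\xi})=a^V_{\zeta,Z_t\xi}$$
is norm differentiable at $t=0$. By Lemma 8, every element of $\mathcal D$ is a finite sum of such coefficients. So $\mathcal D$ lies in the domain of the Feller generator. Applying $\epsilon$ shows that it lies in the domain of $\gamma$. ∎

## 6. Reconstruction

**Proof of Theorem A(3).** Let $\gamma$ be as in the statement.

*Approximation.* The functional $\gamma$ is a pointwise limit on $\mathcal D$ of a net of Poisson generators $\psi_i$. Otherwise the Hahn–Banach theorem gives $a=a^*\in\mathcal D$ with $\gamma(a)<0$ and $\psi(a)\ge0$ for all Poisson generators. The latter condition says that $a-\epsilon(a)1\ge0$, which contradicts conditional positivity.

By Corollary 7(2), every controlled quantity is eventually bounded along such a net. We have $\mathcal L_i(a^V_{\zeta,\xi})=a^V_{\zeta,X_i^V\xi}$. So, after passing to a universal subnet, $\mathcal L_ia$ converges weakly to an element $\mathcal La\in A$ for every $a\in\mathcal D$. Moreover $\epsilon(\mathcal La)=\gamma(a)$.

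The Poisson generators form a convex set. By Mazur's theorem, we may therefore replace the net by one with $\mathcal L_ia\to\mathcal La$ in norm for all $a\in\mathcal D$. Applying $\epsilon$ shows that still $\psi_i\to\gamma$ on $\mathcal D$.

*The limit.* Put $\mu_t^i=\exp_*(t\psi_i)$, and let $\mu_t$ be the weak\* limit along a universal subnet. We have
$$\mu_t^i(a)=\epsilon(a)+\int_0^t\mu_r^i(\mathcal L_ia)\,dr.$$
For $a\in\mathcal D$, these functions of $t$ are eventually uniformly Lipschitz. Hence $\mu_t^i(a)\to\mu_t(a)$ locally uniformly in $t$ for every $a\in A$. The family $(\mu_t)$ is weak\*-continuous, and
$$\mu_t(a)=\epsilon(a)+\int_0^t\mu_r(\mathcal La)\,dr\qquad(a\in\mathcal D).$$
Its derivative at $0$ is $\gamma(a)$.

*The semigroup law.* Fix $s$ and put $d_t=\mu_{t+s}-\mu_t*\mu_s$. The states $\mu_t^i\otimes\mu_s^i$ converge weak\* to $\mu_t\otimes\mu_s$ on $A\otimes A$. Evaluation at a positive multiplier is lower semicontinuous on positive functionals. Hence $d_t\ge0$.

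Now pass to the limit in the integral equation for $\mu_t^i*\mu_s$, using separate weak\* continuity of convolution. Subtracting the result from the equation for $\mu_{t+s}$ gives
$$d_t(a)=\int_0^td_r(\mathcal La)\,dr\qquad(a\in\mathcal D).$$

Take $a=h_P$, with $\xi\in\mathcal E$ and the range of $P$ in $\operatorname{Dom}S^*$. By Lemma 1, $\|\mathcal Lh_P\|\le C$ independently of $P$. Letting $P\uparrow1$ gives $\|d_t\|\le C\int_0^t\|d_r\|\,dr$. By Gronwall's inequality, $d_t=0$. ∎

## 7. Uniqueness

### 7.1. Mollifiers

Call $x\in B(H)$ *tame* if there are a constant $C$ and an elliptic set $F$ such that, for all Poisson generators and all $v$,
$$\|[X,x]v\|\le C\big(p_F(\psi)\|v\|+p_F(\psi)^{1/2}\|\partial v\|\big).\tag{11}$$
Tame operators preserve $\mathcal H_\infty$. Elements of $\hat M'$ are tame. By Lemmas 1 and 8, so are $a_{\zeta,\xi}$ and $a^*_{\zeta,\xi}$ for $\xi\in\mathcal H_\infty$. For a fixed unit vector $\xi\in\mathcal H_\infty$, the operators $h_P$ are tame with $C$ and $F$ independent of $P$.

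We have $p_F(\psi\circ\tau_t)\le e^{2\pi|t|}p_F(\psi)$. Thus $\nabla^{it}$ preserves smoothness and $\sigma_t$ preserves tameness, and the constants grow at most like $e^{2\pi|t|}$.

Put $\mathcal H_0=\mathcal H_\infty\cap J\mathcal H_\infty$. Let $g$ be a centred Gaussian probability density and let $v\in\mathcal H_\infty\cap H_{\mathbb R}$. Then both vectors
$$v_g=\int g(t)\nabla^{it}v\,dt,\qquad Jv_g=\nabla^{1/2}v_g=\int g(t+\tfrac i2)\nabla^{it}v\,dt\tag{12}$$
are smooth. Hence $\mathcal H_0$ is dense.

By (F3), $JL^*J$ is the $L^2$-generator of $(\mu_t\circ R)$. Therefore $\mathcal H_0\subset\operatorname{Dom}L\cap\operatorname{Dom}L^*$ for every $L^2$-generator $L$.

**Lemma 9.** *There is a net of compact operators $k=y\,h\,JhJ\,y$ with $0\le k\le1$, $k\to1$ strongly, and $k\mathcal H_0\subset\mathcal H_0$. Here $y\in\hat M'$ and $h\in C_0(\mathbb G)$ are positive contractions, and the operators $h$ satisfy (11) with fixed $C$ and $F$.*

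*Proof.* Fix a unit vector $\xi\in\mathcal H_\infty$ and a Gaussian $g$. For $P$ with range in $\mathcal R$, put $h=\int g(t)\sigma_t(h_P)\,dt$. These operators increase to $1$ and are uniformly tame. The vector
$$\Lambda(h_P)=\sum_ja^*_{\zeta_j,\xi}\,y_{\zeta_j}\xi$$
lies in $\mathcal H_\infty\cap H_{\mathbb R}$. So $J\Lambda(h)\in\mathcal H_\infty$, by (12).

The left ideal $\mathfrak N_{\hat\varphi}\cap\mathfrak N_{\hat\varphi\circ\hat R}$ is σ-weakly dense in $\hat M$. Indeed, it contains $bb'$ whenever $b\in\mathfrak N_{\hat\varphi}$ and $b'\in\mathfrak N_{\hat\varphi\circ\hat R}$ is analytic for $\hat\sigma$. Choose positive contractions $b\to1$ in this ideal, and put $y=\hat Jb\hat J$. By (F4), both $y$ and $JyJ=\hat J\hat R(b)\hat J$ have the form $y_\zeta$.

If $y=y_\zeta$, the standard identity $JhJ\Lambda(x)=xJ\Lambda(h)$ gives
$$kv=y\,h\,a_{\zeta,v}\,J\Lambda(h).$$
Thus $k$ preserves $\mathcal H_\infty$. So does $JkJ$, which has the same form. Hence $k$ preserves $\mathcal H_0$.

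Finally, $(h\otimes|\zeta\rangle\langle\zeta|)U\in C_0(\mathbb G)\otimes\mathcal K(H)$. So the map $v\mapsto ha_{\zeta,v}$ is compact, and therefore $k$ is compact. ∎

Let $\mathcal Y$ be a family of bounded dissipative operators that is closed under adjoints. For $Y\in\mathcal Y$, put
$$|v|_Y^2=\|v\|^2-2\operatorname{Re}\langle v,Yv\rangle.$$
Let $\kappa(x)$ be the least constant such that
$$|\langle u,[Y,x]v\rangle|\le\kappa(x)\big(|u|_Y\|v\|+\|u\||v|_Y\big)\qquad(Y\in\mathcal Y,\ u,v\in H).$$

**Lemma 10.** *If $x$ is selfadjoint and $\kappa=\kappa(x)<\infty$, then*
$$|e^{irx}v|_Y\le(1+2|r|\kappa)|v|_Y,\qquad\kappa(e^{irx})\le|r|\kappa(1+2|r|\kappa).$$
*For $f\in C_c^\infty(\mathbb R)$, both $\kappa(f(x))$ and the operator norms of $f(x)$ for the norms $|\cdot|_Y$ are bounded in terms of $f$ and $\kappa$ only.*

*Proof.* Put $v_r=e^{irx}v$. Then
$$\Big|\frac d{dr}|v_r|_Y^2\Big|=|\langle v_r,[Y+Y^*,x]v_r\rangle|\le4\kappa|v_r|_Y\|v\|.$$
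This gives the first bound. The second follows from
$$[Y,e^{irx}]=i\int_0^re^{i(r-s)x}[Y,x]e^{isx}\,ds.\tag{13}$$
The last assertion follows by Fourier inversion. ∎

### 7.2. The uniqueness theorem

**Theorem 11.** *If two $L^2$-generators $L$ and $L'$ agree on a dense subspace of $H$, then $L=L'$.*

*Proof.* Pairing with the given subspace shows that $L^*=L'^*$ on $\mathcal H_0$. Pairing with $\mathcal H_0$ then shows that $L=L'$ on $\mathcal H_0$.

Let $\mathcal Y$ consist of the operators
$$Y_s=(e^{sL}-1)/s,\qquad Y_s'=(e^{sL'}-1)/s\qquad(0<s\le1)$$
and their adjoints. Define
$$\|v\|_*=\sup_{Y\in\mathcal Y}\Big(|v|_Y+\sup_{|u|_Y\le1}|\langle u,Yv\rangle|\Big).$$
The space $\mathcal V=\{v:\|v\|_*<\infty\}$ is a Banach space containing $\mathcal H_0$. Let $\mathcal H_1$ be the closure of $\mathcal H_0$ in $\mathcal V$.

*Step 1: finite-rank mollifiers.* The operator $Y_s$ is $\lambda(\psi_s)$ minus a nonnegative scalar, and similarly for $Y_s'$. By (11) and Corollary 7(1), $\kappa(h)$ is uniformly bounded for the operators $h$ of Lemma 9. Applying this to the two semigroups composed with $R$ bounds $\kappa(JhJ)$.

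By Lemma 10, $h$ and $JhJ$ are uniformly bounded for all the norms $|\cdot|_Y$. The Leibniz rule then bounds $\kappa(k)$ uniformly.

Fix a real $f\in C_c^\infty(\mathbb R)$ that vanishes near $0$ and has $f(1)=1$. Index the operators $f(k)$ as $f_\alpha$. They are selfadjoint, have finite rank, and tend strongly to $1$. By Lemma 10,
$$\kappa(f_\alpha)\le C,\qquad|f_\alpha v|_Y\le C|v|_Y.\tag{14}$$

The identity $\langle u,Yxv\rangle=\langle x^*u,Yv\rangle+\langle u,[Y,x]v\rangle$ shows that $k$ is bounded on $\mathcal V$. It also shows that $e^{irk}$ has norm $O(1+r^2)$ there. Since $k$ preserves $\mathcal H_1$, so do $e^{irk}$ and $f(k)$. As $f_\alpha$ has finite rank,
$$f_\alpha H=f_\alpha\mathcal H_0\subset\mathcal H_1.$$

*Step 2: the common form.* For $v,v'\in\mathcal H_1$, the limits
$$b(v',v)=\lim_{s\to0}\langle v',Y_sv\rangle=\lim_{s\to0}\langle v',Y_s'v\rangle\tag{15}$$
exist and agree. This holds on $\mathcal H_0$, and it extends because $|\langle v',Yv\rangle|\le\|v'\|_*\|v\|_*$.

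Fix $u\in\operatorname{Dom}L$ and $\theta\in\operatorname{Dom}L'^*$. The quantities
$$|u|_L=\sup_s|u|_{Y_s},\qquad|\theta|_{L'}=\sup_s|\theta|_{Y_s'}$$
are finite. Put $u_\alpha=f_\alpha u$ and $\theta_\alpha=f_\alpha\theta$. For $v\in\mathcal H_1$,
$$b(v,u_\alpha)\to\langle v,Lu\rangle,\qquad b(\theta_\alpha,v)\to\langle L'^*\theta,v\rangle.\tag{16}$$
Again this is clear for $v\in\mathcal H_0$. It extends because (14) bounds both left sides by a constant times $\|v\|_*$, uniformly in $\alpha$.

*Step 3: comparison of the generators.* Define
$$B(\theta,u)=\langle L'^*\theta,u\rangle-\langle\theta,Lu\rangle.$$
Fix an index $\alpha'$ and write $x=f_{\alpha'}$. Since $x$ has finite rank, (16) gives
$$\begin{aligned}\langle L'^*\theta,xu\rangle-\langle x\theta,Lu\rangle&=\lim_\alpha\big(b(\theta_\alpha,xu_\alpha)-b(x\theta_\alpha,u_\alpha)\big)\\&=\lim_\alpha\lim_s\langle\theta_\alpha,[Y_s,x]u_\alpha\rangle.\end{aligned}$$
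By (15) and (14),
$$\lim_s|\theta_\alpha|_{Y_s}=\lim_s|\theta_\alpha|_{Y_s'}\le C|\theta|_{L'}.$$
Apply (14) to the commutator and let $x\to1$. We obtain
$$|B(\theta,u)|\le C\big(|\theta|_{L'}\|u\|+\|\theta\||u|_L\big),\tag{17}$$
with $C$ independent of $\theta$ and $u$.

The form $B$ vanishes when either argument lies in $\mathcal H_0$. Approximate $u_\alpha$ and $\theta_\alpha$ in $\mathcal V$ by vectors $u^0,\theta^0\in\mathcal H_0$. In this way $\|u-u^0\|$ and $\|\theta-\theta^0\|$ can be made arbitrarily small, while $|u-u^0|_L$ and $|\theta-\theta^0|_{L'}$ stay bounded by (14).

Since $B(\theta,u)=B(\theta-\theta^0,u-u^0)$, estimate (17) gives $B=0$. Hence $L\subset L'$. Both generate contraction semigroups, so they are equal. ∎

**Proof of Theorem A(2).** We have $\gamma(a_{\zeta,\xi})=\langle\zeta,L\xi\rangle$ for $\xi\in\mathcal E$. So $\gamma|_{\mathcal D}$ determines $L$ on $\mathcal E$. Apply Theorem 11 and the injectivity of $\lambda$. ∎

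**Proof of Corollary B.** The statement about generating functionals follows from Theorem A(1) and A(2).

By [SV1, Theorem 3.4], an invariant completely Dirichlet form is the form of a positive selfadjoint operator $D$ for which $e^{-tD}$ is the KMS implementation of a symmetric convolution semigroup. This means that
$$e^{-tD}\nabla^{1/4}v=\nabla^{1/4}e^{tL}v\qquad(v\in\operatorname{Dom}S).$$
The semigroup $e^{tL}$ preserves $H_{\mathbb R}$, and $\nabla^{1/4}$ is contractive on $H_{\mathbb R}$. So for $\xi\in\mathcal H_\infty\cap H_{\mathbb R}$ we have $\nabla^{1/4}\xi\in\operatorname{Dom}D$ and
$$D\nabla^{1/4}\xi=-\nabla^{1/4}L\xi.$$

If one such form extends another, their operators agree on the intersection of their domains. The two $L^2$-generators then agree on $\mathcal E$, and Theorem 11 applies. ∎

**Proof of Theorem A(4).** Let $y$ run through a positive contractive approximate identity of $\hat JC_0(\hat{\mathbb G})\hat J$. By regularity, the uniformly tame operators $k=yh_Py$ are compact. They tend strongly to $1$.

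Let $F$ be the elliptic set in their estimate (11), and fix $C_0$. Apply Lemma 10 and (13) to the family of all $X$ and $X^*$ with $p_F(\psi)\le C_0$. For these $X$, and with $f$ as above, we get
$$\|[X,f(k)]v\|\le C|v|_X,$$
uniformly in $k$. By homogeneity in $\psi$, the operator $f(k)$ preserves $\mathcal H_\infty$. It has finite rank, so its whole range lies in $\mathcal H_\infty$.

Now let $u\in\operatorname{Dom}L$ and take $\psi=\psi_s$. The same estimate shows that $Lf(k)u$ is bounded, while $f(k)u\to u$. Thus $u$ lies in the weak graph closure of $\mathcal H_\infty$, which equals its graph closure. ∎

## 8. Necessity of semi-regularity

In this section $\mathbb G$ is second countable and is not assumed semi-regular. Call a sequence $X_n=\lambda(\psi_n)$, with $\psi_n$ Poisson generators, *small* if $e^{tX_n}\to1$ strongly, locally uniformly in $t$.

**Lemma 12.** *If $\xi$ lies in the domain of every $L^2$-generator, then $(X_n\xi)$ is bounded for every small sequence.*

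*Proof.* Otherwise we may assume $\|X_n\xi\|\to\infty$. Let $(v_j)$ be dense in $H$, with $v_1=\xi$. For bounded $Y$, the Dyson series shows that $e^{t(Y+X_n)}\to e^{tY}$ strongly, locally uniformly in $t$.

Start with $Y_0=0$ and $t_0=1$. Inductively choose $Y_m=Y_{m-1}+X_{n_m}$ so that $\|Y_m\xi\|>m+1$ and
$$\|(e^{tY_m}-e^{tY_{m-1}})v_j\|\le2^{-m}t_{m-1}\qquad(t\le m,\ j\le m).$$
Then choose $0<t_m<t_{m-1}/2$ with $\|e^{t_mY_m}\xi-\xi\|>(m+1)t_m$.

The semigroups $e^{tY_m}$ converge strongly, locally uniformly in $t$, to a strongly continuous semigroup $(Z_t)$. By (F1), the corresponding states converge weak\*, and $Z_t=\lambda(\mu_t)$ for a convolution semigroup. But $\|Z_{t_m}\xi-\xi\|\ge mt_m$, so $\xi$ is not in the domain of its generator. ∎

**Remark.** For second countable semi-regular $\mathbb G$, Lemma 12 gives the intrinsic description
$$\mathcal H_\infty=\bigcap_L\operatorname{Dom}L.$$
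Indeed, choose increasing elliptic sets $F_n$ with total union. If $\xi$ is not smooth, there are $\psi_n$ with $p_{F_n}(\psi_n)\le1/n$ and $\|X_n\xi\|\ge n$. This sequence is small.

**Proof of Theorem C.** One direction is Theorem A(1). For the other, let $\xi\ne0$ lie in every domain, and let $(v_j)$ be dense with $v_1=\xi$.

By coamenability, there are unit vectors $\Omega_n\in H$ whose vector states $\omega_n$ tend weak\* to $\epsilon$. The contractions $\lambda(\omega_n)$ tend to $1$ weakly, hence \*-strongly. Choose $r_n\to\infty$ so slowly that $X_n^0=r_n^2(\lambda(\omega_n)-1)$ and its adjoint tend to zero on each $v_j$.

Let $w_n\in H$ be any unit vectors. Let $X_n$ and $\partial_n$ belong to the Poisson generator with vector $r_n\Omega_n+r_n^{-1/2}w_n$. Writing $\iota_wv=w\otimes v$, we have
$$X_n=X_n^0+r_n^{1/2}\iota_{\Omega_n}^*(U-1)\iota_{w_n}+r_n^{-1/2}\iota_{w_n}^*\partial_n.\tag{18}$$

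We claim that $(X_n)$ is small. By (4),
$$r_n\|(U^*-1)(\Omega_n\otimes v_j)\|\to0,\qquad\|(1-X_n)\eta\|^2\ge\|\eta\|^2+\|\partial_n\eta\|^2.$$
So (18) gives $|\langle v_j,X_n\eta\rangle|\le o(1)\|(1-X_n)\eta\|$, uniformly in $\eta$. The contractions $(1-X_n)^{-1}$ therefore tend to $1$ weakly, hence strongly. The Trotter–Kato theorem proves the claim.

By Lemma 12, $X_n\xi$ is bounded. The first and third terms of (18) tend to zero on $\xi$. Define $C_nw=\iota_{\Omega_n}^*U(w\otimes\xi)$. Then
$$r_n^{1/2}\|C_nw_n-\langle\Omega_n,w_n\rangle\xi\|$$
is bounded, for every choice of $(w_n)$. Hence $\|C_n-|\xi\rangle\langle\Omega_n|\|\to0$. For large $n$, the essential norm of $C_n$ is therefore strictly smaller than its norm.

On $H\otimes H$ we have $(\hat J\otimes J)U(\hat J\otimes J)=U^*$. Since $C_n^*\theta=a_{\theta,\xi}^*\Omega_n$, this gives
$$\hat JC_n^*Jv=a_{J\xi,v}\,\hat J\Omega_n.$$
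An operator $v\mapsto a_{\zeta,v}\eta$ has norm at most $\|\zeta\|\|\eta\|$. By (F4), it equals $JcJ\,\hat Jb^*\hat J$ when $\eta=J\Lambda(c)$ and $\zeta=\hat J\hat\Lambda(b)$. Therefore
$$\hat JC_n^*J\in\big[JC_0(\mathbb G)J\ \hat JC_0(\hat{\mathbb G})\hat J\big].$$

The unitary $J\hat J$ conjugates this algebra to the irreducible C\*-algebra $[C_0(\mathbb G)C_0(\hat{\mathbb G})]$. We have shown that the quotient map to the Calkin algebra is not isometric on it. So it contains a nonzero compact operator, and by irreducibility it contains all of them. Thus $\mathbb G$ is semi-regular. ∎
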